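# Lebesgue Area and the Area Integral of Sobolev Maps: The Exact Range of Exponents

Claude

*Autonomous unpublished manuscript*

## Abstract

The Lebesgue area of a continuous map $f:[0,1]^k\to\mathbb R^n$ is the lower limit of the areas of polyhedra that converge to it uniformly. In 1970, Goffman and Ziemer proved that it equals the integral of the Jacobian under two hypotheses on the Sobolev exponents $p_i$ of the coordinates: any $k$ of the numbers $1/p_i$ sum to at most $1$, and every $p_i$ exceeds $k-1$. Their theorem leaves undecided the case where some coordinate is less regular than this.

We prove that the second hypothesis can be dropped and that the first is necessary. We also determine the exact range of exponents for each of the two inequalities between the Lebesgue area and the integral. The main step is an exact criterion for the coarea formula when the coordinates have different exponents. It holds if and only if the reciprocal exponents sum to less than $1$, or they sum to $1$ and the smallest exponent occurs only once. In the negative direction, for $k\ge3$ we construct a continuous $W^{1,k-1}$ map of zero Lebesgue area that equals the identity outside a set of arbitrarily small measure.

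## 1 Introduction

**Motivation and prior work.** There are two classical ways to assign an area to a parametrized surface $f:[0,1]^k\to\mathbb R^n$. The area integral $\int Jf$ uses the derivatives of $f$. The Lebesgue area $L(f)$ uses only uniform approximation, and is defined for every continuous map. Deciding when they agree is a central problem of area theory [4, 18].

For $k=2$, it is classical that $L(f)\ge\int Jf$ for every continuous Sobolev map, with equality in $W^{1,2}$; see [4, 18] and also [19]. The higher dimensional analogue is due to Goffman and Ziemer [11]. They allowed the coordinates $f^i$ to lie in different spaces $W^{1,p_i}$, with $p_1\le\dots\le p_n$, and proved that $L(f)=\int Jf$ provided that
$$\frac1{p_1}+\dots+\frac1{p_k}\le1\qquad\text{and}\qquad p_1>k-1. \tag{1.1}$$
Gariepy [10] subsequently expressed the area of such maps through a multiplicity function. The first condition in (1.1) makes $Jf$ integrable. The second gives Morrey's inequality on almost every hyperplane. When $k=3$, it excludes exponents such as $(2,4,4)$ and $(2,3,6)$. We know of no work that decides whether it is needed.

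A related question asks which continuous Sobolev maps $g:[0,1]^k\to\mathbb R^m$, $m\le k$, satisfy the coarea formula. For $m=k$ this amounts to Lusin's condition (N), surveyed in [13]. The formula holds in $W^{1,q}$ for $q>m$, by Marcus and Mizel [16] when $m=k$ and by Malý, Swanson and Ziemer [15] in general. It fails in $W^{1,m}$ for $m\ge2$ [3, 14]. The paper [15] also covers gradients in the Lorentz space $L^{m,1}$, Hölder continuous maps in $W^{1,m}$, and one family of mixed exponents, in which $l$ coordinates lie in $W^{1,q}$ with $q>l$ and the others are Lipschitz.

**Contributions.** We settle both questions for continuous maps and all exponents.

- We show that the first condition in (1.1) is by itself necessary and sufficient for the identity $L(f)=\int Jf$ to hold throughout the class. We also find the exact, and larger, range for the inequality $L(f)\ge\int Jf$ (Theorem 4.1).
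- Outside that range, we construct maps of zero Lebesgue area that equal the identity on most of the cube (Theorem 4.2).
- We find the exact range for the coarea formula (Theorem 4.3). For instance, the formula holds for exponents $(3/2,3)$, although it fails for $(2,2)$.

The proofs use several established devices: Calderón–Zygmund stopping times, weighted covers [6, 2.10.24], the blow-up method [9], Ponomarev's Cantor construction [17], and projection onto a randomly placed grid, as in Federer and Fleming [7]. Altering a map along sets of small capacity is the idea behind the examples in [3, 14]. The earlier example closest to Theorem 4.2 is due to Bouchala, Hencl and Molchanova [1]. It is a continuous $W^{1,k-1}$ map whose fibers over a set of positive measure are continua.

## 2 Geometric Notions

We write $Q^k=[0,1]^k$, $|E|$ for Lebesgue measure, and $\mathcal H^s$ and $\mathcal H^s_\infty$ for Hausdorff measure and content. The last two have the same null sets. The constant $C$ may change from line to line.

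**Lebesgue area.** The *Jacobian* $Jf$ of a map is the square root of the sum of the squares of the maximal minors of $Df$. For continuous $f:Q^k\to\mathbb R^n$ with $k\le n$, the *Lebesgue area* is
$$L(f)=\inf\Big\{\liminf_{\nu\to\infty}\int_{Q^k}Jg_\nu\ :\ g_\nu\text{ piecewise linear},\ g_\nu\to f\text{ uniformly}\Big\}.$$
Mollification and linear interpolation show that allowing Lipschitz maps $g_\nu$ gives the same number. Appending zero coordinates to $f$ changes neither $L(f)$ nor $Jf$.

**Degree.** We use the Brouwer degree [8] in the following form. Let $B\subset\mathbb R^k$ be a closed cube, $A$ an invertible affine map, and $y$ an interior point of $A(B)$. Suppose that $f:B\to\mathbb R^k$ is continuous and that $f|_{\partial B}$ is homotopic to $A|_{\partial B}$ in $\mathbb R^k\setminus\{y\}$. Then $y\in g(B)$ for every continuous $g$ sufficiently close to $f$.

**Dyadic chains.** Dyadic subcubes $R$ of $Q^k$ are closed, and $\ell(R)$ denotes the side length. For each $x\in Q^k$ we fix a decreasing sequence of dyadic cubes containing $x$, one of each side length $1,\frac12,\frac14,\dots$. We call it the *chain* of $x$.

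## 3 Analytic Notions

**Sobolev classes.** An *exponent vector* $\mathbf p=(p_1,\dots,p_n)$ is always sorted, so that $1\le p_1\le\dots\le p_n\le\infty$. Let $\mathcal W^{\mathbf p}(Q^k)$ be the set of continuous maps $f:Q^k\to\mathbb R^n$ with $f^i\in W^{1,p_i}((0,1)^k)$ for every $i$. By reflection, such a map extends with the same regularity to a neighborhood of the cube.

We use three standard facts [5]. A Sobolev function is approximately differentiable almost everywhere, with derivative equal to its weak derivative. Its gradient vanishes almost everywhere on each level set. On almost every hyperplane parallel to a coordinate hyperplane, it restricts to a Sobolev function with the same exponent, whose derivatives are the restrictions of the tangential derivatives.

**Coarea formula.** Let $m\le k$, and let $g:Q^k\to\mathbb R^m$ be continuous and in $W^{1,1}$. We say that $g$ satisfies the *coarea formula* if, for every Borel function $u\ge0$,
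$$\int_{Q^k}u\,Jg\,dx=\int_{\mathbb R^m}\int_{g^{-1}(y)}u\,d\mathcal H^{k-m}\,dy. \tag{3.1}$$
Call a set $A\subset Q^k$ *negligible* for $g$ if $\mathcal H^{k-m}(A\cap g^{-1}(y))=0$ for almost every $y$. Countable unions of negligible sets are negligible. We need the following known results.

- **(F1)** Formula (3.1) holds if and only if every null set is negligible. Indeed, up to a null set, the cube is a countable union of sets on which $g$ agrees with a Lipschitz map. See [12] and [15, Section 3].
- **(F2)** Formula (3.1) holds for continuous real-valued $W^{1,1}$ functions on open sets. This is due to Federer; see [15, Theorem 1.1].
- **(F3)** If $h:A\to\mathbb R^l$ is Lipschitz, $A\subset\mathbb R^k$ and $l\le d$, then
$$\int^*\mathcal H^{d-l}(A\cap h^{-1}(z))\,dz\le C(\operatorname{Lip}h)^l\,\mathcal H^d(A).$$
This is Eilenberg's inequality [6, 2.10.25].

**Admissible exponents.** The following condition governs all of our results.

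**Definition 3.1.** An exponent vector $\mathbf q=(q_1,\dots,q_m)$ is *admissible* if either $\sum_i1/q_i<1$, or $\sum_i1/q_i=1$ and $q_1<q_2$. When $m=1$, the requirement $q_1<q_2$ is void.

## 4 Main Results Overview

**Lebesgue area.** Our main theorem treats the two inequalities separately.

**Theorem 4.1 (Lebesgue Area and the Area Integral).** *Let $2\le k\le n$, and let $\mathbf p=(p_1,\dots,p_n)$ be an exponent vector.*

*(a) $L(f)\le\int Jf$ for all $f\in\mathcal W^{\mathbf p}(Q^k)$ if and only if $\sum_{i=1}^k1/p_i\le1$.*

*(b) $L(f)\ge\int Jf$ for all $f\in\mathcal W^{\mathbf p}(Q^k)$ if and only if $(p_2,\dots,p_k)$ is admissible.*

*(c) $L(f)=\int Jf$ for all $f\in\mathcal W^{\mathbf p}(Q^k)$ if and only if $\sum_{i=1}^k1/p_i\le1$.*

Part (c) follows from (a) and (b), since $\sum_{i=1}^k1/p_i\le1$ implies $\sum_{i=2}^k1/p_i<1$. In (b) the integral may be infinite, and the smallest exponent plays no role. When the condition in (b) fails, all of the area can disappear.

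**Theorem 4.2 (Maps of Zero Area).** *Let $\mathbf p=(p_1,\dots,p_k)$, and suppose that $(p_2,\dots,p_k)$ is not admissible. For every $\varepsilon>0$ there is $f\in\mathcal W^{\mathbf p}(Q^k)$ such that $L(f)=0$ and $f(x)=x$ outside a set of measure at most $\varepsilon$. In particular, for $k\ge3$ there is such a map in $W^{1,k-1}$.*

**Coarea formula.** The positive half of Theorem 4.1(b) rests on the following result, applied on hyperplanes.

**Theorem 4.3 (Coarea Formula with Mixed Exponents).** *Let $1\le m\le k$, and let $\mathbf q=(q_1,\dots,q_m)$ be an exponent vector. Every $g\in\mathcal W^{\mathbf q}(Q^k)$ satisfies the coarea formula if and only if $\mathbf q$ is admissible.*

**Summary.** Section 5 proves sufficiency in Theorem 4.3. Section 6 deduces sufficiency in Theorem 4.1 by deforming a map to its linearization one coordinate at a time. Section 7 constructs a family of staircase maps, which give counterexamples when the reciprocals sum to more than $1$. Section 8 combines these maps with grids in the target to prove Theorem 4.2, and then completes the proofs of necessity.

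## 5 The Coarea Formula for Admissible Exponents

Fix an admissible $\mathbf q$ and a map $g\in\mathcal W^{\mathbf q}(Q^k)$. Put $s=k-m$ and $\alpha_i=1/q_i$. Decreasing $q_1$ enlarges the class, so we may assume that
$$\alpha_1+\dots+\alpha_m=1,\qquad \alpha_1>\alpha_2\ge\dots\ge\alpha_m\ge0.$$
Constants in this section may depend on $g$ and $\mathbf q$.

**Weighted covers.** Consider a countable family of triples $(R,B,w)$, where $R$ is a dyadic cube, $B\subset\mathbb R^m$ is a box, and $w\ge0$ is a weight. The family is a *weighted cover* of $A\subset Q^k$ if, for every $x\in A$, the triples with $R$ in the chain of $x$ and $g(x)\in B$ have total weight at least $1$. Its *cost* is $\sum w\,\ell(R)^s|B|$.

**Lemma 5.1.** *A set that has weighted covers of arbitrarily small cost is negligible.*

**Proof.** The cost of a weighted cover of $A$ is the integral of $S(y)=\sum w\,\ell(R)^s\mathbf 1_B(y)$. Fix $y$ with $S(y)<\infty$. Let $w_y(R)$ be the total weight of the triples whose cube is $R$ and whose box contains $y$. For $u\in(0,1)$, select the dyadic cubes $R$ such that
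$$\sum_{R'\supsetneq R}w_y(R')<u\le\sum_{R'\supseteq R}w_y(R').$$
The selected cubes cover $A\cap g^{-1}(y)$. A given cube $R$ is selected for a set of $u$ of measure at most $w_y(R)$. Averaging over $u$ gives $\mathcal H^s_\infty(A\cap g^{-1}(y))\le CS(y)$. As the cost can be arbitrarily small, the left side has upper integral zero. ∎

**Stopping cubes.** Assume for now that $\alpha_1<1$, so that $m\ge2$. Define
$$F=1+\sum_{\alpha_i>0}|\nabla g^i|^{\alpha_1/\alpha_i}\in L^{1/\alpha_1},\qquad\theta(R)=\Big(\frac1{|R|}\int_RF\Big)^{1/\alpha_1}.$$
The average of $|\nabla g^i|$ over $R$ is at most $C\theta(R)^{\alpha_i}$. This follows from Jensen's inequality if $\alpha_i>0$, and from the Lipschitz condition otherwise. Write $g_R$ for the average of $g$ over $R$. By the Poincaré inequality, every child $R'$ of $R$ satisfies
$$|g^i_{R'}-g^i_R|\le C\ell(R)\,\theta(R)^{\alpha_i}. \tag{5.1}$$
By continuity, $g_R\to g(x)$ along the chain of every point $x$.

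Choose an integer $j_0\ge1$ with $2^{j_0}\ge\theta(Q^k)$. For $j\ge j_0$, let $\mathcal R_j$ be the family of maximal dyadic cubes with $\theta>2^j$. Since $1/\alpha_1>1$, the dyadic maximal function of $F$ lies in $L^{1/\alpha_1}$. Hence the tails
$$\tau_M=\sum_{j\ge M}\sum_{R\in\mathcal R_j}2^j|R|$$
are finite and tend to $0$ as $M\to\infty$. For $R\in\mathcal R_j$ put $b_i(j,R)=\ell(R)2^{j\alpha_i}$. Then
$$\ell(R)^s\prod_{i=1}^mb_i(j,R)=2^j|R|. \tag{5.2}$$

Let $Z$ be the set of points along whose chain $\theta$ is unbounded. For $x\in Z$, let $R_j(x)\in\mathcal R_j$ be the first cube of the chain with $\theta>2^j$, and let $\ell_j(x)$ be its side length. All cubes of the chain that precede $R_{l+1}(x)$ have $\theta\le2^{l+1}$. Summing (5.1) along the chain therefore gives
$$|g^i(x)-g^i_{R_j(x)}|\le C\sum_{l\ge j}\ell_l(x)\,2^{l\alpha_i}. \tag{5.3}$$

**Lemma 5.2.** *The set $Z$ is negligible.*

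**Proof.** We split $Z$ according to the value of $a(x)=\liminf_{j\to\infty}j^{-1}\log_2(1/\ell_j(x))$.

*Case 1: $a(x)<\alpha_1$.* There are rational numbers $a$ and $\zeta>0$ such that
$$|a(x)-a|<\zeta,\qquad a+(2m-1)\zeta\le\alpha_1.$$
It suffices to treat the points that share one pair $(a,\zeta)$, and we let $C$ depend on this pair.

For such a point, $\ell_l\le2^{-(a-\zeta)l}$ for all large $l$, and $\ell_j\ge2^{-(a+\zeta)j}$ for infinitely many $j$. Take a large $j$ of the second kind, and put $R=R_j(x)$. For $i\ge2$,
$$|g^i(x)-g^i_R|\le C\,2^{(\alpha_i-a+\zeta)j}\le C\,2^{2\zeta j}\,b_i(j,R).$$
The first inequality follows from (5.3) if $\alpha_i<a-\zeta$, and from the boundedness of $g$ otherwise. Moreover, $b_1(j,R)\ge2^{(\alpha_1-a-\zeta)j}\ge2^{2(m-1)\zeta j}$. So the boundedness of $g$ also gives
$$|g^1(x)-g^1_R|\le C\,2^{-2(m-1)\zeta j}\,b_1(j,R).$$

Thus, for infinitely many $j$, the value $g(x)$ lies in a box $B(j,R)$ of volume $C\prod_ib_i(j,R)$ that depends only on $j$ and $R=R_j(x)$. For every $M\ge j_0$, the triples $(R,B(j,R),1)$ with $j\ge M$ and $R\in\mathcal R_j$ form a weighted cover. By (5.2), its cost is at most $C\tau_M$. Lemma 5.1 applies.

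*Case 2: $a(x)\ge\alpha_1$.* Put $\epsilon=(\alpha_1-\alpha_2)/2>0$ and $\beta_j=\ell_j(x)2^{j\alpha_1}$. Then $\beta_j2^{-\epsilon j}\to0$. Call $j$ *good* for $x$ if
$$\beta_l2^{-\epsilon l}\le\beta_j2^{-\epsilon j}\quad\text{for all }l\ge j.$$
If $j$ is good, $i\ge2$ and $l\ge j$, then $\ell_l2^{l\alpha_i}\le2^{-\epsilon(l-j)}\ell_j2^{j\alpha_i}$, because $\alpha_1-\alpha_i\ge2\epsilon$. So (5.3) gives
$$|g^i(x)-g^i_{R_j(x)}|\le C\,b_i(j,R_j(x))\qquad(j\text{ good},\ i\ge2). \tag{5.4}$$

For any $j$, an index $j'$ that maximizes $\beta_l2^{-\epsilon l}$ over $l\ge j$ is good, and $\beta_j\le2^{-\epsilon(j'-j)}\beta_{j'}$. Put $c=1-2^{-\epsilon}$. Summing a geometric series, we obtain for every $j_*\ge j_0$
$$\sum_{j\ge j_*,\ j\text{ good}}\beta_j\ \ge\ c\sum_{j\ge j_*}\beta_j. \tag{5.5}$$

Fix $M\ge j_0$. Given $j\ge M$, $R\in\mathcal R_j$ and $\lambda>0$, abbreviate $b_i=b_i(j,R)$. Form the triple with cube $R$, weight $c^{-1}\min\{1,b_1/\lambda\}$, and box
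$$\big\{y:\ |y^1-g^1_R|\le C_0(\lambda+b_1),\quad|y^i-g^i_R|\le C_0b_i\ \text{ for }i\ge2\big\}.$$
Here $C_0$ exceeds $2\|g\|_\infty$ and the constants in (5.3) and (5.4). Since $\min\{1,b_1/\lambda\}(\lambda+b_1)\le2b_1$, this triple costs at most $C2^j|R|$, *whatever the value of $\lambda$*.

For each pair $(j,R)$ we take two such triples. One has $\lambda=1$. The other has $\lambda=\frac12b_1(M,\widehat R)$, where $\widehat R\in\mathcal R_M$ is the cube containing $R$. The total cost is at most $C\tau_M$. We check that these triples form a weighted cover of the points of Case 2. We use the inequality $\sum\min\{1,t_j\}\ge\min\{1,\sum t_j\}$ for $t_j\ge0$.

Suppose first that $\sum_j\beta_j=\infty$, and use $\lambda=1$. For every good $j\ge M$, the box of $(j,R_j(x))$ contains $g(x)$. By (5.5), the total weight is at least $1$.

Suppose next that $\sum_j\beta_j<\infty$. Use the second value of $\lambda$, which equals $\beta_M/2$ for all the pairs $(j,R_j(x))$ with $j\ge M$. The tails $T_j=\sum_{l\ge j}\beta_l$ tend to $0$, and $T_M>\lambda$. Let $j_*\ge M$ be the last index with $T_{j_*}>\lambda$. For $j\ge j_*$ we have
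$$T_j=\beta_j+T_{j+1}\le\beta_j+\lambda.$$
By (5.3) and (5.4), the box of $(j,R_j(x))$ contains $g(x)$ for every good $j\ge j_*$. By (5.5), the total weight is at least $c^{-1}\min\{1,cT_{j_*}/\lambda\}\ge1$.

Letting $M\to\infty$ and applying Lemma 5.1 completes the proof. ∎

**Proof of sufficiency in Theorem 4.3.** Let $E\subset Q^k$ be null. By (F1), it is enough to show that $E$ is negligible. Let $O\supset E$ be an open set of small measure.

Suppose that $\alpha_1<1$. For an integer $t$, let $X_t$ be the set of points along whose chain $\theta\le t$. By (5.1), $|g(x)-g_R|\le C_t\ell(R)$ whenever $x\in X_t$ and $R$ is in the chain of $x$. Give each maximal dyadic cube $R\subset O$ the weight $1$ and the box $g_R+[-C_t\ell(R),C_t\ell(R)]^m$. This is a weighted cover of $E\cap X_t$ of cost at most $(2C_t)^m|O|$. So $E\cap X_t$ is negligible. Since $Q^k=Z\cup\bigcup_tX_t$, Lemma 5.2 shows that $E$ is negligible.

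Suppose that $\alpha_1=1$. If $m=1$, apply (F2). Otherwise $g^2,\dots,g^m$ are Lipschitz, and (F3) and (F2) give
$$\int_{\mathbb R^m}\mathcal H^s(O\cap g^{-1}(y))\,dy\le C\int_{\mathbb R}\mathcal H^{k-1}(O\cap\{g^1=t\})\,dt=C\int_O|\nabla g^1|.$$
The first integrand is Borel because $g$ is continuous and $O$ is $\sigma$-compact, so Tonelli's theorem applies. The right side tends to $0$ with $|O|$. ∎

## 6 Comparison between Lebesgue Area and the Area Integral

When $p_1>k-1$, Morrey's inequality makes $f$ uniformly close to its linearization on the boundaries of suitable small cubes. We do not have this estimate. Instead, we show that a homotopy from $f$ to its linearization sweeps out little volume. We state the lemma in a form that can be reused in Section 8.

**Lemma 6.1.** *Let $\mathbf q=(q_1,\dots,q_{k-1})$ satisfy $\sum_i1/q_i\le1$, and suppose that every map in $\mathcal W^{\mathbf q}(Q^{k-1})$ satisfies the coarea formula. Let $f\in\mathcal W^{(1,\mathbf q)}(Q^k)$, and let $g_\nu:Q^k\to\mathbb R^k$ be Lipschitz maps converging uniformly to $f$. If the measures $|\det Dg_\nu|\,dx$ converge weakly to a finite measure $\mu$ on $Q^k$, then the density of the absolutely continuous part of $\mu$ satisfies*
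$$\frac{d\mu}{dx}\ge|\det Df|\quad\text{almost everywhere.}$$

**Proof.** By Hölder's inequality, $G=\prod_{j=2}^k(1+|\nabla f^j|)$ is integrable. Write $B_t=x+[-t,t]^k$. It suffices to consider an interior point $x$ such that:

- $f$ is approximately differentiable at $x$, and $Df(x)$ is invertible;
- $x$ is a Lebesgue point of $G$;
- $\mu(B_t)/|B_t|\to\frac{d\mu}{dx}(x)$ as $t\to0$.

Constants may depend on $x$. Put $A(z)=f(x)+Df(x)(z-x)$.

Deform $f$ to $A$ in $k$ stages. Stage $i$ moves the $i$-th coordinate linearly from $f^i$ to $A^i$. During this stage the other coordinates are fixed, and equal to
$$h_i=(A^1,\dots,A^{i-1},f^{i+1},\dots,f^k).$$
No $h_i$ involves $f^1$. For almost every small $t$, the restriction of $h_i$ to each face of $B_t$ belongs to $\mathcal W^{\mathbf q}$ after rescaling, and its Jacobian is at most $CG$. By hypothesis, it satisfies (3.1).

Let $\Sigma_t$ be the compact set of points of $A(B_t)$ through which the image of $\partial B_t$ passes during the deformation. Consider a line in the $i$-th coordinate direction, with remaining coordinates $y'$. The part of this line that is swept in stage $i$ is a union of intervals, one for each $z\in\partial B_t\cap h_i^{-1}(y')$. The interval belonging to $z$ meets $A(B_t)$ in length at most $C\min\{|f(z)-A(z)|,t\}$. Integrate over $y'$, apply (3.1) on the faces, and sum over $i$. This gives
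$$|\Sigma_t|\le C\int_{\partial B_t}\min\{|f-A|,t\}\,G\,d\mathcal H^{k-1}.$$

The integral of the right side over $t\in(r,2r)$ is at most
$$C\int_{B_{2r}}\min\{|f-A|,2r\}\,G\,dz=o(r^{k+1}).$$
To see the last equality, rescale $B_{2r}$ to a fixed cube. The function $r^{-1}\min\{|f-A|,2r\}$ is bounded and tends to $0$ in measure, while $G$ tends to the constant $G(x)$ in $L^1$. It follows that $|\Sigma_t|=o(t^k)$ along some sequence $t\to0$.

By the degree property of Section 2, each interior point of $A(B_t)$ outside $\Sigma_t$ lies in $g_\nu(B_t)$ for all large $\nu$. Since $B_t$ is closed, weak convergence and Fatou's lemma give
$$\mu(B_t)\ge\limsup_\nu\int_{B_t}|\det Dg_\nu|\ge\liminf_\nu|g_\nu(B_t)|\ge|\det Df(x)|\,|B_t|-|\Sigma_t|.$$
Divide by $|B_t|$, and let $t\to0$ along the chosen sequence. ∎

**Proof of sufficiency in Theorem 4.1.** For (a) we use the standard mollification argument. The mollified maps converge uniformly to $f$. The gradients of their $i$-th coordinates converge in $L^{p_i}$ if $p_i<\infty$, and boundedly almost everywhere if $p_i=\infty$. Any $k$ reciprocal exponents sum to at most $1$, so by Hölder's inequality all $k\times k$ minors converge in $L^1$. Hence $L(f)\le\int Jf$.

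For (b), we may assume that $L(f)<\infty$. Choose Lipschitz maps $g_\nu\to f$ uniformly with $\int Jg_\nu\to L(f)$. For $I=\{i_1<\dots<i_k\}$, write $f^I=(f^{i_1},\dots,f^{i_k})$. After passing to a subsequence, the measures $Jg_\nu\,dx$ and $|\det Dg^I_\nu|\,dx$ converge weakly to measures $\mu$ and $\mu_I$.

Since $p_{i_j}\ge p_j$, we have $f^I\in\mathcal W^{(1,p_2,\dots,p_k)}(Q^k)$. Section 5 and Lemma 6.1 give $d\mu_I/dx\ge|\det Df^I|$. For each unit vector $(c_I)$ with nonnegative entries, the Cauchy–Schwarz inequality gives $\mu\ge\sum_Ic_I\mu_I$. Taking a countable dense set of such vectors, we obtain $d\mu/dx\ge Jf$ almost everywhere. Thus $L(f)=\mu(Q^k)\ge\int Jf$. ∎

## 7 Staircase Maps and their Construction

**One variable.** Fix a length $\ell>0$ and a rate $\gamma\in[0,1]$. From now on, $\ell_j=2^{-j}\ell$. Put $n_j=\lfloor\gamma j\rfloor$. Let $K_0=\mathbb R$, divided into closed intervals by the points of $\ell\mathbb Z$. To obtain $K_{j+1}$, halve every interval of $K_j$. Keep both halves if $n_{j+1}=n_j$, and only the left half otherwise. The set $K_j$ is $\ell$-periodic, consists of intervals of length $\ell_j$, and has density $2^{-n_j}$. Define
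$$c_j(v)=2^{n_j}\int_0^v\mathbf 1_{K_j},\qquad\Delta_j=c_{j+1}-c_j.$$
The following properties are immediate.

- We have $c_0(v)=v$ and $|c_j(v)-v|\le\ell$.
- Outside $K_j$, the function $c_j$ takes values in $\ell_j\mathbb Z$.
- The function $\Delta_j$ vanishes outside $K_j$, is $2^{\gamma j}$-Lipschitz, and satisfies $|\Delta_j|\le2^{\gamma j}\ell_j$.

**Several variables.** Given rates $\gamma_1,\dots,\gamma_e$, perform this construction in each coordinate of $\mathbb R^e$, and put $P_j=\prod_iK^i_j$. For $t\ge0$ and $v\in\mathbb R^e$, define
$$D_j(t,v)=\max\{t,\operatorname{dist}_\infty(v,P_j)\},\qquad\chi_j=\min\{1,(2-D_j/\ell_j)_+\},\qquad\Omega_j=\{D_j<2\ell_j\}.$$
The function $\chi_j$ vanishes outside $\Omega_j$ and equals $1$ on $\Omega_{j+1}$. Consequently the sets $\Omega_j$ and the functions $\chi_j$ decrease with $j$, and the sets $\{0<\chi_j<1\}$ are pairwise disjoint. For an integer $M\ge1$, define $w_M:[0,\infty)\times\mathbb R^e\to\mathbb R^e$ by
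$$w^i_M(t,v)=\sum_{j=0}^{M-1}\chi_j(t,v)\,\Delta^i_j(v_i).$$
We allow $e=0$. Then $\mathbb R^e=P_j$ is a single point of measure $1$, and $\chi_j$ depends only on $t$.

**Lemma 7.1.** *The following hold, with constants depending only on $e$.*

*(i) $|w^i_M|\le\ell$, and $w_M^i=0$ if $\gamma_i=0$.*

*(ii) $\operatorname{Lip}\chi_j\le C/\ell_j$ and $\operatorname{Lip}(\chi_j\Delta^i_j)\le C2^{\gamma_ij}$.*

*(iii) The periodic set $\{v:\operatorname{dist}_\infty(v,P_j)<2\ell_j\}$ has density at most $C2^{-j\sum_i\gamma_i}$.*

*(iv) If $t\le\ell_M$ and $j<M$, then $\chi_j(t,v)=\chi_j(0,v)$.*

*(v) If $v\in P_j\setminus P_{j+1}$, there is an index $i$ such that $v_i+w^i_M(0,v)$ is the same element of $\ell_{j+1}\mathbb Z$ for all $M>j$.*

**Proof.** Summation by parts writes $w_M^i$ as a combination of the numbers $c^i_j(v_i)-v_i$, with nonnegative coefficients whose sum is $\chi_0\le1$. If $\gamma_i=0$, all these numbers vanish. This proves (i). Parts (ii) and (iv) follow from the definitions and the bounds on $\Delta_j$. For (iii), the $2\ell_j$-neighborhood of $K^i_j$ has density at most $10\cdot2^{-\gamma_ij}$.

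For (v), choose $i$ with $v_i\notin K^i_{j+1}$. Then $\chi_l(0,v)=1$ for $l\le j$, and $\Delta^i_l(v_i)=0$ for $l>j$. The sum telescopes, so $v_i+w_M^i(0,v)=c^i_{j+1}(v_i)\in\ell_{j+1}\mathbb Z$. ∎

The first application is a version of Ponomarev's example [17] with a different rate in each coordinate.

**Lemma 7.2.** *If $\sigma=\sum_{i=1}^m1/q_i>1$, then there is $g\in\mathcal W^{\mathbf q}(Q^m)$ with $Jg=0$ almost everywhere, $|g(Q^m)|>0$ and $L(g)>0$.*

**Proof.** Take $e=m$, $\ell=1/4$ and $\gamma_i=1/(2q_i)$. Since $|\Delta^i_j|\le2^{-j/2}$, the maps $v\mapsto v+w_M(0,v)$ converge uniformly on $Q^m$ to a map $g$. If $q_i=\infty$, then $g^i(v)=v_i$. Otherwise, parts (ii) and (iii) of Lemma 7.1 give
$$\int_{Q^m}\big|\nabla\big(\chi_j(0,\cdot)\Delta^i_j\big)\big|^{q_i}\le C\,2^{j/2}\,2^{-j\sigma/2}.$$
These bounds decay geometrically, so $g\in\mathcal W^{\mathbf q}(Q^m)$.

The set $\bigcap_jP_j$ is null. By (v), at every other point some coordinate of $g$ lies in the countable set $\bigcup_j\ell_j\mathbb Z$. Gradients vanish almost everywhere on level sets, so $Jg=0$ almost everywhere.

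By (i), $|g^i(v)-v_i|\le1/4$ for all $i$. By the degree property, every continuous map that moves each coordinate by less than $1/3$ covers $(1/3,2/3)^m$. This applies to $g$ and to all maps close to it. Hence $|g(Q^m)|\ge3^{-m}$ and $L(g)\ge3^{-m}$. ∎

## 8 Maps of Zero Area

Suppose that $(p_2,\dots,p_k)$ is not admissible. Put $p=p_2$ and $\sigma=\sum_{i=2}^k1/p_i$. Then $\sigma\ge1$ and $p<\infty$. If $\sigma>1$, let $r=1$. If $\sigma=1$, then $k\ge3$ and $p_3=p$, and we let $r=2$.

Put $e=k-r-1$, and write maps to $\mathbb R^k=\mathbb R^{r+1}\times\mathbb R^e$ as pairs $(U,V)$. The exponents required of the coordinates of $U$ are at most $p$. Index the coordinates of $V$ by $i=r+2,\dots,k$, and give them the rates $\gamma_i=p/p_i\in[0,1]$. In both cases,
$$r+\sum_i\gamma_i=p\sigma. \tag{8.1}$$

Call a Lipschitz map $(\widetilde U,V)$ on $Q^k$ *thin* if there are compact null sets $S\subset\mathbb R^{r+1}$ and $T\subset\mathbb R^e$ such that, for every $x$,
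$$\widetilde U(x)\in S\quad\text{or}\quad V(x)\in T.$$
When $e=0$, the set $T$ must be empty. A thin map has null image, so its Jacobian vanishes almost everywhere. The next lemma brings a map arbitrarily close to a thin map, at an arbitrarily small cost in the gradients.

**Lemma 8.1.** *Let $(U,V)$ be Lipschitz, let $(\widetilde U,V)$ be thin, and let $\delta>0$. There are a Lipschitz map $(U',V')$ and a thin map $(\widetilde U',V')$ such that:*

*(a) $|U'-U|\le|\widetilde U-U|$, $\ |V'-V|\le\delta$ and $|\widetilde U'-U'|\le\delta$ everywhere;*

*(b) $\|\nabla(U'-U)\|_{p}\le\delta$, and $\|\nabla(V'^{\,i}-V^i)\|_{p_i}\le\delta$ for every $i$;*

*(c) $(U',V')=(U,V)$ outside a set of measure at most $\delta$.*

**Proof.** Let $M$ be a large integer, and use the construction of Section 7 with $\ell=M^{-2/r}$. Constants may depend on the given maps, the exponents and $\delta$, but not on $M$.

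*A random grid.* Put $h=\delta/\sqrt{r+1}$. Choose $\omega\in[0,h]^{r+1}$ and $\omega'\in[0,\ell]^e$ independently and uniformly. Let $Y=\omega+h\mathbb Z^{r+1}$, and let $\rho(x)$ be the distance from $Y$ to the segment $[U(x),\widetilde U(x)]$. The function $\rho$ is Lipschitz, uniformly in $\omega$.

For $t\le2$, the $t$-neighborhood of this segment has volume at most $Ct^r$. The expected number of points of $Y$ in a set is its volume divided by $h^{r+1}$. Hence $\Pr[\rho(x)<t]\le Ct^r$. Put $\Phi(x)=(\rho(x),V(x)+\omega')$. By independence, Lemma 7.1(iii) and (8.1), the sets $E_j=\Phi^{-1}(\Omega_j)\subset Q^k$ satisfy
$$\mathbb E\,|E_j|\le C\ell^r\,2^{-jp\sigma}. \tag{8.2}$$
Define
$$\eta=\frac1M\sum_{j=M}^{2M-1}\chi_j\circ\Phi,\qquad U'=U+\eta\,(\widetilde U-U),\qquad V'=V+w_{2M}\circ\Phi.$$
Since $0\le\eta\le1$, the point $U'(x)$ lies on the segment $[U(x),\widetilde U(x)]$. Also $|V'-V|\le\sqrt e\,\ell$. So the first two bounds in (a) hold for large $M$.

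*The gradient estimates.* The map is unchanged outside $E_0$, and $\mathbb E|E_0|\le CM^{-2}$.

If $p_i=\infty$, then $V'^{\,i}=V^i$. Otherwise $\gamma_i>0$, and Lemma 7.1(ii) gives, almost everywhere,
$$|\nabla(V'^{\,i}-V^i)|\le C\sum_{j<2M}2^{\gamma_ij}\mathbf 1_{E_j}.$$
This sum is at most a constant times its largest term. Since $\gamma_ip_i=p$ and $\sigma\ge1$, estimate (8.2) gives
$$\mathbb E\int|\nabla(V'^{\,i}-V^i)|^{p_i}\le C\sum_{j<2M}2^{jp}\,\ell^r\,2^{-jp\sigma}\le CM\ell^r=\frac CM.$$

At almost every point, at most one of the functions $\chi_j\circ\Phi$ has nonzero gradient, because the sets $\{0<\chi_j<1\}$ are disjoint. Therefore
$$\mathbb E\int|\nabla\eta|^p\le CM^{-p}\sum_{j=M}^{2M-1}\ell_j^{-p}\,\ell^r\,2^{-jp\sigma}\le CM^{1-p}\,\ell^{\,r-p}\,2^{-Mp(\sigma-1)}.$$
If $\sigma>1$, this tends to $0$ exponentially. If $\sigma=1$, then $r=2$ and $\ell=1/M$, so the bound equals $C/M$. Finally, $|\nabla(U'-U)|\le C|\nabla\eta|+C\mathbf 1_{E_0}$.

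By Markov's inequality, (b) and (c) hold with positive probability when $M$ is large. Since $S$ is null, $Y\cap S=\emptyset$ almost surely. Fix $M$, $\omega$ and $\omega'$ with all these properties.

*The new thin map.* Choose $\kappa>0$ smaller than $\ell_{2M}$, $h/2$ and $\operatorname{dist}(Y,S)$. Tile $\mathbb R^{r+1}$ by the cubes of side $h$ centered at the points $y\in Y$, and let $\Gamma$ be the union of their boundaries. On each cube define
$$\pi(y+z)=y+\frac h2\cdot\frac z{\max\{|z|_\infty,\ \kappa/\sqrt{r+1}\}}.$$
The map $\pi$ is Lipschitz, fixes $\Gamma$, and maps each cube into itself. It sends every point at distance at least $\kappa$ from $Y$ into $\Gamma$. Put $\widetilde U'=\pi\circ U'$. The cubes have diameter $\delta$, so $|\widetilde U'-U'|\le\delta$.

It remains to check that $(\widetilde U',V')$ is thin. Suppose that $\widetilde U'(x)\notin\Gamma$. Then $\operatorname{dist}(U'(x),Y)<\kappa$, and so $\rho(x)<\kappa<\ell_{2M}$. By Lemma 7.1(iv), $V'(x)=W(V(x))$, where
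$$W(z)=z+w_{2M}(0,z+\omega')$$
is a Lipschitz map of $\mathbb R^e$ to itself. There are two possibilities.

- If $V(x)+\omega'\notin P_{2M}$, then by Lemma 7.1(v) some coordinate of $V'(x)+\omega'$ lies in $\ell_{2M}\mathbb Z$. So $V'(x)$ belongs to a fixed locally finite union $H$ of hyperplanes.
- If $V(x)+\omega'\in P_{2M}$, then $\eta(x)=1$, and so $\widetilde U(x)=U'(x)$. This point is within $\kappa$ of $Y$, so it is not in $S$. Since $(\widetilde U,V)$ is thin, $V(x)\in T$. Hence $V'(x)\in W(T)$.

Thus $(\widetilde U',V')$ is thin, with compact null sets $\Gamma\cap\widetilde U'(Q^k)$ and $W(T)\cup(H\cap V'(Q^k))$. When $e=0$, neither possibility can occur, and the second set is empty. ∎

**Proof of Theorem 4.2.** Let $(U_0,V_0)$ be the identity, and let $\widetilde U_0=0$. Then $(\widetilde U_0,V_0)$ is thin. For $\nu\ge1$, apply Lemma 8.1 with $\delta_\nu=2^{-\nu}\varepsilon$ to the previous maps, obtaining $U_\nu$, $V_\nu$ and $\widetilde U_\nu$.

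By (a), for $\nu\ge1$ we have
$$|U_{\nu+1}-U_\nu|\le|\widetilde U_\nu-U_\nu|\le\delta_\nu,\qquad|V_{\nu+1}-V_\nu|\le\delta_{\nu+1}.$$
So $(U_\nu,V_\nu)$ converges uniformly to a continuous map $f$. By (b), $f\in\mathcal W^{\mathbf p}(Q^k)$. By (c), $f$ is the identity outside a set of measure at most $\varepsilon$. The thin maps $(\widetilde U_\nu,V_\nu)$ also converge uniformly to $f$, and their Jacobians vanish almost everywhere. Hence $L(f)=0$. ∎

**Proof of necessity in Theorem 4.1.** For (a), take the map of Lemma 7.2 with $\mathbf q=(p_1,\dots,p_k)$. For (b), take the map of Theorem 4.2 with $\varepsilon=1/2$. Its derivative is the identity almost everywhere on $\{f(x)=x\}$, so $\int Jf\ge1/2>L(f)$. In both cases, append $n-k$ zero coordinates. ∎

**Proof of necessity in Theorem 4.3.** Suppose that $\mathbf q$ is not admissible. We first find a map in $\mathcal W^{\mathbf q}(Q^m)$ that violates (3.1).

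If $\sum_i1/q_i>1$, the map of Lemma 7.2 violates (3.1) with $u=1$.

If $\sum_i1/q_i=1$, apply Theorem 4.2 in dimension $m+1$, with exponent vector $(1,\mathbf q)$ and $\varepsilon=1/2$. The resulting map has $\det Df=1$ on a set of positive measure, and it is a uniform limit of thin maps. So the conclusion of Lemma 6.1 fails, with $\mu=0$. Hence some map in $\mathcal W^{\mathbf q}(Q^m)$ violates (3.1).

In either case, (F1) gives $g_0\in\mathcal W^{\mathbf q}(Q^m)$ and a null set $E$ such that $g_0(E)$ is not null. For $k\ge m$, put $g(x)=g_0(x_1,\dots,x_m)$. Then $g\in\mathcal W^{\mathbf q}(Q^k)$, and the null set $E\times[0,1]^{k-m}$ is not negligible for $g$. ∎

## 9 Discussion

Theorems 4.1 and 4.3 leave no exponent vector undecided for continuous maps. On the critical set $\sum_i1/q_i=1$, the answer depends on whether the smallest exponent is repeated. If it is not, the gap $\alpha_1-\alpha_2$ gives the geometric decay behind (5.4). If it is, we can take $r=2$ in Lemma 8.1, and both gradient estimates tend to zero.

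Lemma 6.1 uses only the continuity of $f^1$ and its approximate differentiability almost everywhere. So, for maps to $\mathbb R^k$, the lower bound in Theorem 4.1(b) remains true when the first coordinate has only these two properties.

Continuity is used in Section 5 to identify $g(x)$ with a limit of averages at every point. The papers [11, 15] also treat certain discontinuous maps, and our theorems make no claim about those. We have also not determined the Lorentz or Orlicz refinements of the critical cases.
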